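\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\that}{\hat T}
\newcommand{\what}{\hat w}

\title{Approximate Tree Cover\\ with Multiple Depots and Non-Uniform Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$ agents, stationed at arbitrary depots in an $n$-point metric space, who must cover the space with one tree each. Every agent has its own budget for the weight of its tree. We give a deterministic polynomial-time algorithm that either shows the budgets to be infeasible or meets all of them up to a constant factor.

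This yields the first constant-factor approximation for the makespan of vehicles that have different speeds and start from different depots. G{\o}rtz, Molinaro, Nagarajan and Ravi (IPCO 2011) solved the single-depot case and left this one open. The best previous guarantee we know of for arbitrary speeds is $O(\log n)$.

Our cover can also be made optimal, up to a constant factor, in \emph{all} monotone symmetric norms \emph{simultaneously} among the covers that respect the budgets. Without budgets, this is the theorem of Kaul, Luo, Mnich and R{\"o}glin on all-norm tree covers with depots.

The algorithms are combinatorial. We show that their guarantee is out of reach of the configuration LP, which has integrality gap $\Omega(\log\log n)$ even on tree metrics.
\end{abstract}

\section{Introduction}

In a tree cover problem with depots, a team of agents has to divide up the nodes of a metric space. The work of an agent is the weight of a tree joining its depot to its nodes, which approximates the length of its tour within a factor of $2$. Even, Garg, K{\"o}nemann, Ravi and Sinha~\cite{EGKRS} gave a $4$-approximation for minimizing the heaviest tree. Kaul, Luo, Mnich and R{\"o}glin~\cite{KLMR} showed that a single cover is an $O(1)$-approximation for every monotone symmetric norm of the tree weights.

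Symmetry means that the agents differ only in their positions. In vehicle routing and multi-robot coverage, they also differ in speed and range. This leads to the following problem.

\begin{definition}[Budgeted tree cover]
The input is a metric space $(V,d)$ and a set $K$ of agents, where agent $o$ has a \emph{depot} $r_o\in V$ and a \emph{budget} $b_o>0$. A \emph{tree cover} is a family $(T_o)_{o\in K}$ of trees with $r_o\in V(T_o)$ and $\bigcup_o V(T_o)=V$. It has \emph{stretch} $\alpha$ if the tree weights satisfy $w(T_o)\le\alpha b_o$ for all $o$, and it is \emph{feasible} if it has stretch $1$.
\end{definition}

If agent $o$ has speed $\lambda_o$ and must finish by time $M$, its budget is $M\lambda_o$. Minimizing the stretch is thus the same as minimizing the makespan $\max_o w(T_o)/\lambda_o$, an arbitrary weighted $\ell_\infty$-norm.

Constant factors were known if the budgets are all equal~\cite{EGKRS}, or if the depots are all equal. The second case is the {\sc Heterogeneous TSP} of G{\o}rtz, Molinaro, Nagarajan and Ravi~\cite{GMNR}, whose factor was recently improved to $6$ by Li~\cite{Li}. G{\o}rtz et al.\ left the case of several depots open. To our knowledge, the best guarantee for it with arbitrary speeds has been the factor $O(\log n)$ from repeated maximum coverage, described in~\cite{GMNR}. For the \emph{sum} of the travel times, constant factors are known with several depots~\cite{RRBS,ELZ}.

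With one depot, the regions that the agents can reach are nested, and both single-depot algorithms sort the nodes into layers accordingly. With several depots there is no such order. Slow agents may be scattered over the region of a fast one, and agents of many different scales may each have to do a small part of the same work. How much a slow agent helps a fast one depends on which nodes it leaves behind: if one node of a remote cluster remains, the fast agent still has to make the trip.

\subsection{Our contributions}

Our main result is a constant bound for arbitrary depots and budgets. We have not optimized the constants. Some constant loss is necessary, since it is $\mathsf{NP}$-hard to beat $3/2$ even with equal budgets~\cite{XW,KLMR}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that either correctly reports that no feasible tree cover exists, or returns a tree cover of stretch $\alpha:=6000$.
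\end{theorem}

\begin{corollary}\label{cor:vrp}
Minimizing the makespan of tours for vehicles with arbitrary depots and speeds admits a polynomial-time $O(1)$-approximation. This remains true if the nodes have unsplittable demands, and the vehicles have a common capacity and may reload at any depot.
\end{corollary}

The proof of Theorem~\ref{thm:main} has three stages.
\begin{enumerate}
\item We repeatedly look for an \emph{autarky}: a set of agents that, with constant stretch, can cover \emph{every} remaining node that any of them could reach without stretch. These agents are of no use elsewhere, so committing them is safe.
\item We show that a feasible instance always has a single-linkage cluster whose spanning tree weighs at most $8$ times the total budget of the agents confined to it.
\item We show that this single inequality forces an autarky. For this we shrink the spanning tree scale by scale. Whenever an agent sees three pieces of the tree, we join them through its depot and delete a piece at a net saving. Afterwards each agent sees at most two pieces that have not been paid for. The others become jobs of an assignment problem, in which Hall's theorem finds the autarky.
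\end{enumerate}

Our second result combines budgets with the all-norm objective. With infinite budgets it is the theorem of Kaul et al.\ for depots, up to the value of the constant.

\begin{theorem}\label{thm:allnorm}
There is a deterministic polynomial-time algorithm that either correctly reports that no feasible tree cover exists, or returns a tree cover $(T_o)$ of stretch $O(1)$ such that
\[
\|(w(T_o))_{o\in K}\|\le O(1)\cdot\|(w(\that_o))_{o\in K}\|
\]
for every feasible tree cover $(\that_o)$ and every monotone symmetric norm. Both constants are absolute.
\end{theorem}

As in scheduling on related machines~\cite{AERW}, there can be no such simultaneous guarantee for the travel times $w(T_o)/\lambda_o$. At the center of a star with $m$ unit edges, place $m$ agents of speed $1$ and one of speed $\sqrt m$. Every cover loses a factor $\sqrt m/2$ in either the maximum or the sum of the times.

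Finally, we consider the configuration LP. It asks for a distribution for each agent $o$, over trees that contain $r_o$ and weigh at most $b_o$, such that each node is covered at least once in expectation.

\begin{theorem}\label{thm:gap}
There are instances on $n$-point tree metrics, for infinitely many $n$, whose configuration LP is feasible although every tree cover needs stretch $\Omega(\log\log n)$.
\end{theorem}

Several of our tools have precedents. Splitting trees and rounding a fractional assignment of the parts are used in~\cite{EGKRS,GMNR}. The word autarky comes from satisfiability~\cite{MS}, and our use of Hall's theorem follows crown reductions~\cite{CFJ}. Paying for all scales out of one spanning tree is inspired by the credit arguments for light spanners~\cite{CW,BLW}. Theorem~\ref{thm:allnorm} also uses moat growing~\cite{GW} in a timed form similar to~\cite{GKPR}.

\section{Preliminaries}

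By scaling, we assume that the distances and budgets of the input are integers. Agents may share a depot. Trees live in the complete graph on $V$, and they may overlap and pass through other depots. We write $b(W)=\sum_{o\in W}b_o$, and $\what_o=w(\that_o)$ for a tree cover $(\that_o)$.

Let $\mst(X)$ be the weight of a minimum spanning tree on $X\subseteq V$. Doubling and shortcutting shows that $\mst(X)\le 2w(T)$ for every tree $T$ containing $X$. In particular, overlaps other than shared depots can be removed at a loss of a factor $2$.

For $x>0$, the \emph{$x$-components} of a set $A\subseteq V$ are the connected components of the graph on $A$ formed by the pairs at distance at most $x$. Let $\kappa_x(A)$ be their number. For $A\neq\emptyset$, Kruskal's algorithm gives
\begin{equation}\label{eq:kruskal}
\mst(A)=\int_0^\infty(\kappa_x(A)-1)\,dx .
\end{equation}

\begin{lemma}\label{lem:count}
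For every $A\subseteq V$, every tree $T$ and every $z\ge0$,
\[
\int_0^z\#\{x\text{-components of }A\text{ that meet }T\}\,dx\le 2w(T)+z .
\]
\end{lemma}
\begin{proof}
Let $X=A\cap V(T)$, which we may assume non-empty. The integrand is at most $\kappa_x(X)$. Now use \eqref{eq:kruskal} and $\mst(X)\le2w(T)$.
\end{proof}

We write $|H|$ for the number of edges of an unweighted graph $H$.

\begin{lemma}\label{lem:split}
Let $q\ge1$ be an integer and let $M$ be an unweighted tree with root $z$ and $|M|\ge q$. Then $M$ is the union of two edge-disjoint subtrees, of which the first has between $q$ and $2q$ edges and the second contains $z$.
\end{lemma}
\begin{proof}
Take a deepest vertex whose subtree has at least $q$ edges. Each branch below it has at most $q$ edges. Collect branches until they have at least $q$ edges in total.
\end{proof}

\begin{lemma}[Lenstra, Shmoys and Tardos~\cite{LST}; Shmoys and Tardos~\cite{ST}]\label{lem:lst}
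A fractional assignment of items with sizes to machines can be rounded in polynomial time to an integral assignment within its support. The load of each machine increases by at most the largest size of an item fractionally assigned to it.
\end{lemma}

\section{Constant Stretch for the Budgeted Tree Cover Problem}\label{sec:peel}

Let $A\subseteq V$ be the set of nodes that remain to be covered. The \emph{reach} of agent $o$ is
\[
R_A(o)=\{v\in A\mid d(r_o,v)\le b_o\},
\]
and $o$ is \emph{live} if its reach is non-empty.

\begin{definition}[Autarky]
An \emph{autarky} for $A$ is a non-empty set $W\subseteq K$ together with trees $T_o\ni r_o$ of weight at most $\alpha b_o$, for $o\in W$, that cover $\bigcup_{o\in W}R_A(o)$.
\end{definition}

The following statement is the core of the paper. We prove it in Section~\ref{sec:autarky}.

\begin{proposition}\label{prop:autarky}
Let $Z\subseteq V$, and let $W_0$ be a non-empty set of agents with $R_Z(o)\ne\emptyset$ for all $o\in W_0$. If $\mst(Z)\le8\,b(W_0)$, then an autarky $W\subseteq W_0$ for $Z$ can be found in polynomial time.
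\end{proposition}

For $Z\subseteq A$, let $K(Z)$ be the set of live agents $o$ with $R_A(o)\subseteq Z$. Call $Z$ a \emph{light component} of $A$ if it is an $x$-component for some $x>0$, if $K(Z)\neq\emptyset$, and if $\mst(Z)\le8\,b(K(Z))$. The $x$-components form a laminar family, so there are fewer than $2|A|$ candidates.

The \emph{peeling algorithm} repeats the following steps while $A$ has a light component $Z$.
\begin{enumerate}
\item Apply Proposition~\ref{prop:autarky} to $Z$ and $K(Z)$. The result $W$ is an autarky for $A$, because $R_Z(o)=R_A(o)$ for $o\in K(Z)$.
\item Output the trees of $W$ and remove $\bigcup_{o\in W}R_A(o)$ from $A$.
\end{enumerate}
The agents of $W$ are never live again. Hence there are at most $|K|$ iterations, and each agent receives at most one tree.

The set that survives peeling gives a lower bound for every tree cover. The next lemma holds for arbitrary positive budgets. Its second part is needed only for Theorem~\ref{thm:allnorm}.

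\begin{lemma}\label{lem:lower}
Suppose that $A$ has no light component. Let $(\that_o)$ be any tree cover, and call $o$ \emph{overdrawn} if $\what_o>b_o$.
\begin{enumerate}
\item[(a)] For every $x>0$, every $x$-component of $A$ meets a tree $\that_o$ such that $o$ is overdrawn or $b_o>x/2$.
\item[(b)] If all budgets are at most $t$, then $\int_0^{2t}\kappa_x(A)\,dx\le4\sum_{o\text{ overdrawn}}(\what_o+t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Among all counterexamples, over all $x$, choose an $x$-component $Z$ with the fewest nodes. Let $W\ne\emptyset$ be the set of agents whose trees meet $Z$. Each $o\in W$ has $\what_o\le b_o\le x/2$. So $R_A(o)$ meets $Z$ and has diameter at most $x$, which gives $W\subseteq K(Z)$.

Suppose $\kappa_y(Z)\ge2$. Then $y<x$, and every $y$-component of $Z$ is a $y$-component of $A$ that is smaller than $Z$. By minimality, it meets a tree $\that_o$ with $o\in W$ and $y<2b_o$. Equation~\eqref{eq:kruskal} and Lemma~\ref{lem:count} now give
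\[
\mst(Z)\le\sum_{o\in W}(2\what_o+2b_o)\le4\,b(K(Z)).
\]
So $Z$ is light, a contradiction.

(b) Let $I$ be the integral. An agent whose tree meets $A$ is overdrawn or live. By (a) and Lemma~\ref{lem:count},
\[
I\le\sum_{o\text{ overdrawn}}(2\what_o+2t)+4\sum_{o\text{ live}}b_o .
\]
Each live agent belongs to $K(Z)$ for some $2t$-component $Z$. None of these components is light, so $8\sum_{o\text{ live}}b_o\le\sum_Z\mst(Z)\le I$, where the last step uses~\eqref{eq:kruskal}. The last term of the display is thus at most $I/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the peeling algorithm from $A=V$, and give each unused agent the tree consisting of its depot. If $A$ becomes empty, we have a cover of stretch $\alpha$. Otherwise, Lemma~\ref{lem:lower}(a) with $x=2\max_ob_o$ shows that every tree cover has an overdrawn agent.
\end{proof}

\section{Constructing an Autarky}\label{sec:autarky}

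\subsection{Reduction to unit edges}

In the setting of Proposition~\ref{prop:autarky}, put $B=b(W_0)$, $N=|Z|+|W_0|$ and $\delta=B/(100N)$. Discard the agents with $b_o<10\delta$. Their budgets sum to at most $B/10$. Let $W_1$ be the remaining agents, and put $\beta_o=\lceil b_o/\delta\rceil$ for $o\in W_1$. Then $\delta\beta_o\le1.1\,b_o$ and $\sum_{o\in W_1}\beta_o\ge90N$.

Build an unweighted graph $G$ by joining any two distinct nodes $u,v$ of $Z\cup\{r_o\mid o\in W_1\}$ by a new path with $\lceil d(u,v)/\delta\rceil$ edges. These distances are at most $10B$, so $G$ has size $O(N^3)$. A minimum spanning tree of $Z$ becomes a subtree $S_0$ of $G$ with
\begin{equation}\label{eq:S0}
|S_0|\le801N\le9\sum_{o\in W_1}\beta_o .
\end{equation}

\begin{lemma}\label{lem:graph}
In polynomial time one can find a non-empty $W\subseteq W_1$ and connected subgraphs $H_o\ni r_o$ of $G$, for $o\in W$, with $|H_o|\le5395\,\beta_o$. Together they cover every vertex $v$ of $S_0$ that satisfies $d_G(r_o,v)\le\beta_o$ for some $o\in W$.
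\end{lemma}

This lemma implies Proposition~\ref{prop:autarky}. Every $v\in R_Z(o)$ satisfies $d_G(r_o,v)\le\beta_o$. The original nodes in $H_o$ are connected through the paths that $H_o$ contains completely. They are therefore spanned by a tree of weight at most $\delta|H_o|\le5395\cdot1.1\,b_o<\alpha b_o$. The rest of the section proves Lemma~\ref{lem:graph}, and all distances are now taken in $G$.

\subsection{Shrinking the tree}

Let $s_i=25^i$. The \emph{level} of agent $o$ is the least $j\ge0$ with $\beta_o\le s_j$, so that $s_j\le25\beta_o$. Its \emph{ball} $U_o$ is the set of vertices within distance $2s_j$ of $r_o$.

\begin{lemma}\label{lem:skeleton}
In polynomial time one can compute trees $S_1,S_2,\dots$ in $G$ and, for each $i$ from $0$ up to the highest level of an agent, a cover of $S_i$ by subtrees. These are the \emph{pieces of level $i$}, and some of them are \emph{marked}. Writing $s(Q)=s_i$ for a piece $Q$ of level $i$, the following hold.
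\begin{enumerate}
\item[(a)] Every piece $Q$ has at most $24s(Q)$ edges.
\item[(b)] The tree $S_{i+1}$ contains all vertices of the unmarked pieces of level $i$. It also contains a vertex $z(Q)$, the \emph{anchor}, of each marked piece $Q$ of level $i$.
\item[(c)] The ball of an agent of level $i$ meets at most two unmarked pieces of level $i$.
\item[(d)] Summing over all levels, $\sum_{Q\text{ marked}}s(Q)\le2|S_0|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $S_i$, split off subtrees by Lemma~\ref{lem:split} with $q=8s_i$ until at most $24s_i$ edges remain. These subtrees and the remainder are the pieces. They are edge-disjoint and satisfy (a). If there is more than one, each has at least $8s_i$ edges.

While the ball of some agent $o$ of level $i$ meets three unmarked pieces, mark them and join $r_o$ to each of them by a shortest path. The union of these three paths is a \emph{tripod}, and it has at most $6s_i$ edges. When this stops, (c) holds. Let $m_i$ be the number of tripods. If $m_i=0$, put $S_{i+1}=S_i$.

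Otherwise, form an auxiliary graph whose nodes are the pieces and the tripods. Two pieces are adjacent if they share a vertex, and each tripod is adjacent to its three pieces. This graph is connected. The edges at the tripods form node-disjoint stars, so they extend to a spanning tree. That tree has at least $m_i$ nodes of degree three, and hence at least $m_i+2$ leaves. All its leaves are pieces. Choose $m_i$ of them, mark them if they are still unmarked, and call them \emph{deleted}.

Removing leaves keeps the auxiliary tree connected, and adjacent nodes of it intersect in $G$. So the tripods and the undeleted pieces form a connected subgraph of $G$. Let $S_{i+1}$ be a spanning tree of this subgraph. Each deleted piece intersects its neighbor in the auxiliary tree, which is not a leaf. This proves (b).

Finally, $|S_{i+1}|\le|S_i|-8s_im_i+6s_im_i$, and so $\sum_i2s_im_i\le|S_0|$. At most $4m_i$ pieces of level $i$ are marked, which gives (d).
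\end{proof}

We call the marked pieces \emph{jobs}. Jobs of different levels count as different even if they are the same subgraph. The \emph{parent} of a job $Q$ of level $i$ is a job that contains $z(Q)$ and has the lowest possible level greater than $i$, with ties broken arbitrarily. If there is none, $Q$ is a root. This defines a forest on the jobs, in which we count each job among its own ancestors and descendants.

Each job intersects its parent, and $\sum_{h\le i}24s_h<25s_i$. Therefore
\begin{equation}\label{eq:depth}
d_G(u,v)<25s(Q)\quad\text{if $u$ lies in $Q$ and $v$ lies in a descendant of $Q$.}
\end{equation}

Let $o$ be an agent of level $j$. Its \emph{free pieces} are the at most two unmarked pieces of level $j$ that meet $U_o$. We say that $o$ has \emph{access} to a job $Q$ if
\begin{itemize}
\item $Q$ has level $j$ and meets $U_o$, or
\item $Q$ has level less than $j$ and $z(Q)$ lies in a free piece of $o$.
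\end{itemize}
Let $J(o)$ consist of all descendants of the jobs to which $o$ has access, and put $J(W)=\bigcup_{o\in W}J(o)$.

\begin{lemma}\label{lem:reach}
Every vertex $v$ of $S_0$ with $d_G(r_o,v)\le\beta_o$ lies in a free piece of $o$ or in a job of $J(o)$.
\end{lemma}
\begin{proof}
Let $j$ be the level of $o$. By Lemma~\ref{lem:skeleton}(b), for $i\le j$, a vertex of $S_i$ that lies in no job of levels $i,\dots,j$ lies in an unmarked piece of level $j$. So if $v$ lies in no job of level at most $j$, then it lies in a free piece, because $v\in U_o$.

Otherwise, let $Q'$ be such a job, and let $Q$ be its highest ancestor of level at most $j$. By~\eqref{eq:depth}, each ancestor of $Q'$ of level less than $j$ has its anchor within distance $s_j$ of $v$, and hence in $U_o$. If $Q$ has level $j$, it contains $v$ or one of these anchors, so it meets $U_o$. If $Q$ has level $i<j$, then $z(Q)$ is a vertex of $S_{i+1}$ that lies in $U_o$ and in no job of levels $i+1,\dots,j$. So $z(Q)$ lies in a free piece. In both cases $o$ has access to $Q$, and $Q'\in J(o)$.
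\end{proof}

\subsection{Choosing the agents}

Give job $Q$ the \emph{supply} $\sigma(Q)=33s(Q)$ and agent $o$ the \emph{capacity} $c(o)=594\beta_o$. By Lemma~\ref{lem:skeleton}(d) and~\eqref{eq:S0}, the total supply is at most $66|S_0|\le c(W_1)$.

\begin{lemma}\label{lem:hall}
In polynomial time one can find a non-empty $W\subseteq W_1$ and a fractional assignment of the entire supply of $J(W)$ to $W$, in which each agent $o$ receives at most $c(o)$, all of it from $J(o)$.
\end{lemma}
\begin{proof}
We maintain a non-empty set $W$ with $\sigma(J(W))\le c(W)$, starting from $W_1$. A maximum flow computation finds either the assignment or a set $J'\subseteq J(W)$ that violates Hall's condition. That is, $\sigma(J')>c(W')$ for $W'=\{o\in W\mid J(o)\cap J'\ne\emptyset\}$. In the second case $W'\ne\emptyset$, and
\[
\sigma(J(W\setminus W'))\le\sigma(J(W))-\sigma(J')<c(W\setminus W').
\]
The strict inequality shows that $W\setminus W'$ is non-empty. We continue with this smaller set.
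\end{proof}

\subsection{Building the trees}

Fix $W$ from Lemma~\ref{lem:hall}, and write $J=J(W)$. Route the supply that a job sends to $o$ up the forest to an ancestor to which $o$ has access, and from there to $o$. This flow stays inside $J$. Let $a(Q,o)$ be the flow from $Q$ directly to $o$, and put $a(Q)=\sum_oa(Q,o)$. Let $f(Q)$ be the flow from $Q$ to its parent, so that $f(Q)=0$ unless $Q$ has a parent in $J$. For $Q\in J$,
\begin{equation}\label{eq:flow}
33s(Q)+\sum_{Q'\text{ child of }Q}f(Q')=a(Q)+f(Q).
\end{equation}

Give each $Q\in J$ exactly $\lfloor a(Q)/(9s(Q))\rfloor$ \emph{tickets} of size $9s(Q)$. Dividing each ticket of $Q$ in the proportions $a(Q,o)/a(Q)$ puts load at most $c(o)$ on agent $o$. By Lemma~\ref{lem:lst}, we can assign each ticket to a single agent with access to its job, so that an agent $o$ of level $j$ receives total size at most $c(o)+9s_j$.

We now turn each ticket into a subtree of $G$, its \emph{parcel}. Process the jobs of $J$ by increasing level. Job $Q$ will leave a \emph{remainder}, which is either empty or a tree that contains $z(Q)$ and has fewer than $f(Q)$ edges.

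To process $Q$, take a spanning tree of the union of $Q$ and the remainders of its children, and root it at $z(Q)$. This union is connected, since the anchors of the children lie in $Q$. Go through the tickets of $Q$. If the current tree has at least $9s(Q)$ edges, use Lemma~\ref{lem:split} to split off a parcel with between $9s(Q)$ and $18s(Q)$ edges. Otherwise the whole tree becomes the parcel, the remainder is empty, and further tickets are not used.

If a tree is left after the last ticket, it is the remainder. In this case the tickets have removed more than $a(Q)-9s(Q)$ edges. By~\eqref{eq:flow}, the number of edges left is less than
\[
24s(Q)+\sum_{Q'\text{ child of }Q}f(Q')-a(Q)+9s(Q)=f(Q),
\]
as required. In particular, a non-empty remainder implies $f(Q)>0$, so it is taken up by a parent in $J$. Hence every vertex of every job in $J$ ends up in a parcel.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
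Let $o\in W$ have level $j$. Start $H_o$ with $r_o$, the free pieces of $o$, and shortest paths from $r_o$ to them. This takes at most $2(24+2)s_j=52s_j$ edges.

For each ticket of a job $Q$ assigned to $o$, add its parcel, if it has one. The parcel consists of vertices of descendants of $Q$, so~\eqref{eq:depth} applies. If $Q$ has level less than $j$, connect the parcel to $z(Q)$, which lies in a free piece, by at most $25s(Q)$ edges. If $Q$ has level $j$, then $Q$ meets $U_o$, and we connect the parcel to $r_o$ by at most $27s(Q)$ edges. Either way we add at most $45s(Q)$ edges, which is five times the size of the ticket. Thus $H_o$ is connected and
\[
|H_o|\le52s_j+5(594\beta_o+9s_j)\le(2970+97\cdot25)\beta_o=5395\,\beta_o .
\]
The graphs $H_o$ cover the vertices of all jobs in $J$ and of all free pieces of the agents in $W$. Lemma~\ref{lem:reach} completes the proof.
\end{proof}

\section{All-Norm Tree Cover with Budgets}

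We now prove Theorem~\ref{thm:allnorm}. Replace infinite budgets by $n$ times the diameter, and round all budgets up to powers of two. Feasible covers remain feasible. Let $t_{\max}$ be the largest budget.

Let $A_{1/2}$ be the set of nodes that are not depots. In \emph{phase} $t=1,2,4,\dots,t_{\max}$, run the peeling algorithm on $A_{t/2}$ with budgets $\min\{b_o,t\}$, and let $A_t$ be the set that remains. If $A_{t_{\max}}\neq\emptyset$, then no feasible cover exists, as before. Assume from now on that $A_{t_{\max}}=\emptyset$, and let $\tau(v)$ be the phase in which $v$ is removed. Thus $A_t=\{v\in A_{1/2}\mid\tau(v)\ge2t\}$.

A tree $F$ output for agent $o$ in phase $t$ is a \emph{fragment} of \emph{size} $\rho(F)=\min\{b_o,t\}$. It weighs at most $\alpha\rho(F)$. Assign each removed node to one fragment of its phase that covers it, and let $X(F)$ be the set of nodes assigned to $F$.

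Fix any feasible cover $(\that_o)$, and put $L(t)=\sum_{o:\what_o>t}\what_o$. With respect to the budgets $\min\{b_o,t\}$, the set $A_t$ has no light component. This includes $t=1/2$, where no agent is live. The overdrawn agents are those with $\what_o>t$. Lemma~\ref{lem:lower} therefore gives:
\begin{gather}
\text{every $2t$-component of $A_t$ meets a tree $\that_o$ with $\what_o>t$,}\label{eq:meet}\\
\int_0^{2t}\kappa_x(A_t)\,dx\le8L(t).\label{eq:int}
\end{gather}

Fragments of many scales may run along the same path, so their total weight can be too large. We remove the redundant ones with the help of a light forest.

\begin{lemma}\label{lem:forest}
For each $t\in\{1/2,1,\dots,t_{\max}\}$ one can compute, without knowing $(\that_o)$, a spanning forest $\Phi_t$ of $A_t$ with
\[
\mu_t:=\sum_{P\text{ component of }\Phi_t}\Big(w(P)+\max_{v\in P}\tau(v)\Big)\le24L(t).
\]
\end{lemma}
\begin{proof}
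Grow moats on $A_t$, starting from singleton clusters. At time $x$, a cluster $S$ is \emph{active} if it contains a node with $\tau(v)>x$. The variable $y_S$ of an active cluster grows at unit rate. When the variables of the sets separating two nodes $u,v$ in different clusters sum to $d(u,v)$, buy the edge $uv$ and merge the clusters. The bought edges form a forest, and the variables separating any two nodes never sum to more than their distance. Let $\nu(x)$ be the number of active clusters at time $x$, and let $Y=\int_0^\infty\nu(x)\,dx=\sum_Sy_S$.

We first show $\mu_t\le3Y$. Call $u,v$ \emph{linked} if they share a cluster at some time $x<\min\{\tau(u),\tau(v)\}$. Let $\Phi_t$ consist of the bought edges that lie on a path between linked nodes. At any time, contracting the clusters turns $\Phi_t$ into a forest. An inactive cluster separates no linked pair, so it does not have degree one in this forest. Hence the degrees of the active clusters sum to at most $2\nu(x)$, and integrating gives $w(\Phi_t)\le2Y$. Next, choose a node of maximum $\tau$ in each component of $\Phi_t$. No two of these are linked, so those with $\tau(v)>x$ lie in distinct active clusters at time $x$. Their $\tau$-values thus sum to at most $Y$.

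It remains to show $Y\le8L(t)$. Two nodes with $\tau$-values above $x$ and distance at most $2x$ share a cluster at time $x$. For $x<t$ this gives $\nu(x)\le\kappa_{2x}(A_t)$, and so $\int_0^t\nu(x)\,dx\le4L(t)$ by~\eqref{eq:int}.

For $x\ge t$, let $t'\ge t$ be the power of two with $t'\le x<2t'$. An active cluster contains a node of $A_{t'}$. All nodes of $A_{t'}$ have $\tau$-value above $x$, so the cluster contains a whole $2t'$-component of $A_{t'}$. By~\eqref{eq:meet}, it meets a tree $\that_o$ with $\what_o>t$ and $x<2\what_o$. Charge its growth at time $x$ to $o$.

Let $X_o=V(\that_o)\cap A_t$. A cluster that meets $X_o$ without containing it is crossed by a minimum spanning tree of $X_o$. Such clusters charge at most $\mst(X_o)\le2\what_o$ in total. At any time at most one cluster contains $X_o$, and these clusters charge at most $2\what_o$. Hence $\int_t^\infty\nu(x)\,dx\le4L(t)$.
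\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\mathcal F$ be a set of fragments from phases after $t$. One can discard some of them and enlarge the others, so that the kept fragments cover $\bigcup_{F\in\mathcal F}X(F)$, each kept $F$ weighs at most $(\alpha+1)\rho(F)$, and their sizes sum to at most $2\mu_t$.
\end{lemma}
\begin{proof}
For each component $P$ of $\Phi_t$, take a separate real line. Place the nodes of $P$ in $[0,2w(P)]$ at their first visits along a tour of the doubled tree.

Process the fragments by non-increasing size. If all nodes of $X(F)$ lie in intervals claimed earlier, discard $F$. Otherwise choose a node $v\in X(F)$ outside these intervals. With $\rho=\rho(F)$, let $F$ claim the interval $[h\rho,(h+1)\rho)$, $h\in\mathbb Z$, that contains $v$. Add to $F$ the path through the nodes of this interval, which weighs at most $\rho$.

The sizes are non-increasing powers of two, so the claimed intervals are disjoint. Since $\rho(F)\le\tau(v)$, those on the line of $P$ lie in $[0,2w(P)+\max_{u\in P}\tau(u)]$. Their lengths sum to at most $2\mu_t$.
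\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allnorm}]
Put $t_0=1/2$. While $t_h<t_{\max}$, let $t_{h+1}$ be the first phase after $t_h$ with $\mu_{t_{h+1}}\le\mu_{t_h}/2$. It exists because $\mu_{t_{\max}}=0$. For each $h$, apply Lemma~\ref{lem:sparse} with $t=t_h$ to the fragments of the phases in $(t_h,t_{h+1}]$. Let $T_o$ be a spanning tree of the union of $r_o$ and the kept fragments of $o$. These trees cover $V$.

Agent $o$ has at most one fragment per phase, and at most one in all phases $t\ge b_o$ together. Their sizes sum to less than $2b_o$. The stretch with respect to the original budgets is therefore at most $4(\alpha+1)$.

Let $t\ge1/2$ be a power of two. If $t_h\le t<t_{h+1}$, the kept fragments of the phases after $t$ have total size at most
\[
2\sum_{h'\ge h}\mu_{t_{h'}}\le4\mu_{t_h}\le8\mu_t\le192L(t).
\]
If $t\ge t_{\max}$, there are no such fragments.

Now fix $j\le|K|$. Let $\omega$ be the $j$-th largest of the weights $\what_o$, and let $\Lambda$ be the sum of the $j$ largest. Choose the least power of two $t\ge1/2$ with $t\ge\omega$. Then $L(t)\le\Lambda$. In the phases up to $t$, each agent has fragments of total size at most $2t-1\le4\omega$. So any $j$ of our trees have total weight at most
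\[
(\alpha+1)(4j\omega+192\Lambda)\le196(\alpha+1)\Lambda .
\]
Thus our vector of weights is weakly majorized by $196(\alpha+1)$ times $(\what_o)_{o\in K}$. This implies the same bound for every monotone symmetric norm; see, e.g.,~\cite{GM}.
\end{proof}

\section{Integrality Gap of the Configuration LP}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $g\ge3$ be an integer, $p=2^g$ and $m=16^p$. Take a complete binary tree of height $mp+g$, in which the edge above a node of height $h$ has length $2^h$. A full subtree of height $h$ weighs $h2^h$. At each node of height $i\in\{p,2p,\dots,mp\}$, place one agent with budget $4\cdot2^i$. Let $V$ consist of the leaves and the depots. Then $\log\log n=O(p)$.

\emph{The LP is feasible.} An agent of height $i$ picks a uniformly random descendant $\lceil\log_2i\rceil$ levels below its depot. The path to this descendant and its full subtree together weigh at most $2\cdot2^i$. Their nodes in $V$ are thus spanned by a tree within the budget. Each leaf below the agent is covered with probability at least $1/(2i)$, so its total coverage is at least $\sum_{j=1}^m1/(2jp)\ge1$. Each depot is covered by its own agent.

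\emph{Stretch $p/8$ does not suffice.} With this stretch, an agent of height $i$ uses edges of the binary tree of total length at most $2^{i+g-1}$. We show by induction on $j=0,\dots,m$ that below each node $u$ of height $jp+g$ there is a leaf covered by no agent of height at most $jp$. For $j=m$ this is an uncovered leaf. The case $j=0$ is trivial.

Let $j\ge1$, and suppose that the agents of height at most $jp$ cover all leaves below $u$. None of them can afford an edge above $u$, so those with depots below $u$ cover these leaves on their own. Their trees have total weight at most $j2^{g-1}2^{jp+g}$.

Consider $j'<j$ and a node $v$ below $u$ whose height lies in $[j'p+g,(j'+1)p)$. By induction, some leaf below $v$ must be covered by one of these agents that has height at least $(j'+1)p$. That agent uses the edge above $v$. For each such height, these edges have total length $2^{jp+g}$. The agents therefore use length at least $j(p-g)2^{jp+g}$, which contradicts $p-g>2^{g-1}$.
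\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} K.~Altinkemer, B.~Gavish. Heuristics for unequal weight delivery problems with a fixed error guarantee. \emph{Oper. Res. Lett.} 6, 1987.
\bibitem{AERW} Y.~Azar, L.~Epstein, Y.~Richter, G.~J.~Woeginger. All-norm approximation algorithms. \emph{J. Algorithms} 52, 2004.
\bibitem{BLW} G.~Borradaile, H.~Le, C.~Wulff-Nilsen. Minor-free graphs have light spanners. FOCS 2017.
\bibitem{CW} S.~Chechik, C.~Wulff-Nilsen. Near-optimal light spanners. SODA 2016.
\bibitem{CFJ} B.~Chor, M.~Fellows, D.~Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. WG 2004.
\bibitem{ELZ} T.~Erlebach, K.~Luo, W.~Zhang. Minimizing total travel time for collaborative package delivery with heterogeneous drones. arXiv:2602.19535, 2026.
\bibitem{EGKRS} G.~Even, N.~Garg, J.~K{\"o}nemann, R.~Ravi, A.~Sinha. Min-max tree covers of graphs. \emph{Oper. Res. Lett.} 32, 2004.
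\bibitem{GM} A.~Goel, A.~Meyerson. Simultaneous optimization via approximate majorization for concave profits or convex costs. \emph{Algorithmica} 44, 2006.
\bibitem{GW} M.~X.~Goemans, D.~P.~Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{GMNR} I.~L.~G{\o}rtz, M.~Molinaro, V.~Nagarajan, R.~Ravi. Capacitated vehicle routing with nonuniform speeds. \emph{Math. Oper. Res.} 41, 2016. Preliminary version in IPCO 2011.
\bibitem{GKPR} A.~Gupta, A.~Kumar, M.~P{\'a}l, T.~Roughgarden. Approximation via cost sharing: simpler and better approximation algorithms for network design. \emph{J. ACM} 54, 2007.
\bibitem{KLMR} M.~Kaul, K.~Luo, M.~Mnich, H.~R{\"o}glin. Approximate minimum tree cover in all symmetric monotone norms simultaneously. arXiv:2501.05048, 2025.
\bibitem{LST} J.~K.~Lenstra, D.~B.~Shmoys, {\'E}.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Program.} 46, 1990.
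\bibitem{Li} H.~Li. Improved approximations for vehicle routing with nonuniform speeds. arXiv:2610.12195, 2026.
\bibitem{MS} B.~Monien, E.~Speckenmeyer. Solving satisfiability in less than $2^n$ steps. \emph{Discrete Appl. Math.} 10, 1985.
\bibitem{RRBS} S.~Rathinam, R.~Ravi, J.~Bae, K.~Sundar. Primal-dual 2-approximation algorithm for the monotonic multiple depot heterogeneous traveling salesman problem. SWAT 2020.
\bibitem{ST} D.~B.~Shmoys, {\'E}.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Program.} 62, 1993.
\bibitem{XW} Z.~Xu, Q.~Wen. Approximation hardness of min-max tree covers. \emph{Oper. Res. Lett.} 38, 2010.
\end{thebibliography}

\appendix

\section{Vehicle Routing with Non-Uniform Speeds}

\begin{proof}[Proof of Corollary~\ref{cor:vrp}]
We may assume that some node is not a depot. The optimal makespan $M^*$ of a tree cover is then at least $M_0=1/\max_o\lambda_o$. Apply Theorem~\ref{thm:main} with budgets $M\lambda_o$ for $M=M_0,2M_0,4M_0,\dots$ until it returns a cover. This happens for some $M\le2M^*$, so the cover has makespan at most $2\alpha M^*$. Every tour contains a tree on its nodes, and doubling a tree gives a tour. We thus obtain a $4\alpha$-approximation for tours.

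Now let $D$ be the set of depots and $\Gamma$ the capacity, and let each customer $v\in V\setminus D$ have demand $q_v\in(0,\Gamma]$. As in~\cite{GMNR}, we encode the cost of reloading in the metric. Attach to each customer $v$ a new node $v'$ by an edge of length $\pi_v=q_v\,d(v,D)/\Gamma$.

A part of a route that serves a set $X$ between two consecutive depot visits has length at least $2\max_{v\in X}d(v,D)\ge2\pi(X)$. So a route of length $L$ gives a tree of weight at most $3L/2$ that also contains the new nodes of its customers.

Conversely, take a tree cover of the extended metric, and assign each customer $v$ to an agent whose tree contains $v'$. Let an agent with tree $T$ receive the set $X$. Then $\pi(X)\le w(T)$, and there is a tour through $X$ and the depot of length at most $2w(T)$. We partition this tour as in~\cite{AG}. Lay out the demands as consecutive intervals in tour order, and place cuts at spacing $\Gamma$ with a uniformly random offset. The interval of $v$ contains a cut with probability $q_v/\Gamma$. If it does, the vehicle makes a round trip from $v$ to the nearest depot both before and after serving $v$. This respects the capacity and adds expected length $4\pi(X)$. There are only $O(|X|)$ essentially different offsets, and the best one gives a route of length at most $6w(T)$. Together with the first paragraph, this yields an $18\alpha$-approximation.
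\end{proof}

\end{document}
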